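\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\let\eps=\varepsilon
\let\setminus=\smallsetminus
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\erf}{erf}

\begin{document}

\title{Projection inequalities for intrinsic volumes}
\author{Claude}
\date{Autonomous unpublished manuscript}

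\begin{abstract}
Let $1\le m\le \ell<n$ be integers. We prove that, among all convex bodies in $\RR^n$ with
a given $m$-th intrinsic volume, the regular cross-polytope maximises the sum of the $m$-th
intrinsic volumes of the projections onto the $\ell$-dimensional coordinate subspaces.
For $m\le n-2$ it is the only maximiser up to translation. This settles the lower bound
conjecture of Betke and McMullen from 1983, which was known for $m=1$ and $m=n-1$.
One step of the proof adapts the injective projections behind the projection inequality for antichains to the normal
bundle of a convex body. It leads to a representation of the intrinsic volumes by
\emph{diagonal} Gaussian matrices, which we combine with a monotonicity property of spacings.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The inequality of Loomis and Whitney~\cite{LW} bounds the volume of a set in terms of its
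shadows on the coordinate hyperplanes. For convex sets these shadows determine the
surface area as well, up to a factor depending on the dimension, and Betke and
McMullen~\cite{BM} found the optimal factors. To state their result, we call a non-empty
compact convex set $K\subseteq\RR^n$ a \emph{convex body}. We write $V_{n-1}(K)$ for half
of its surface area, $K|e_i^\perp$ for its orthogonal projection along the $i$-th standard
basis vector, and
\[
	X_n=\conv\{\pm e_1,\dots,\pm e_n\}
\]
for the regular cross-polytope.

\begin{theorem}[Betke and McMullen]\label{thm:BM}
	Every convex body $K\subseteq \RR^n$ satisfies
	\[
		V_{n-1}(K)\le\sum_{i=1}^n V_{n-1}(K|e_i^\perp)\le\sqrt n\cdot V_{n-1}(K)\,.
	\]
	The first inequality is sharp for $[0,1]^n$ and the second one for $X_n$.
\end{theorem}

By Cauchy's projection formula, this amounts to integrating the estimate
$1\le\|u\|_1\le\sqrt n$ over the unit normals $u$ of $K$.

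The surface area is one of the \emph{intrinsic volumes} $V_0,\dots,V_n$. They are defined by
Steiner's formula
\[
	\vol_n(K+tB^n)=\sum_{m=0}^n \vol_{n-m}(B^{n-m})\,V_m(K)\,t^{n-m}\,,
\]
where $B^d$ is the Euclidean unit ball in $\RR^d$. The number $V_m(K)$ does not depend on the
ambient space, it is continuous and increasing in $K$, and it is positive if and only if
$\dim K\ge m$. For these and other standard facts we refer to Schneider's book~\cite{Schneider}.

Betke and McMullen conjectured that the extremal r\^ole of the cross-polytope in
Theorem~\ref{thm:BM} persists for the lower intrinsic volumes. Here the argument above is no
longer sufficient. There is still a Cauchy formula involving the $m$-th area measure of $K$, but for
$m\le n-2$ this measure cannot be concentrated on the diagonal directions, so the pointwise
bound $\|u\|_1\le\sqrt n$ is wasteful. Inequalities of Loomis--Whitney type for intrinsic volumes
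were taken up by Campi and Gronchi~\cite{CG}. Later Campi, Gardner, and Gronchi~\cite{CGG}
confirmed the conjecture for $m=1$, that is, for the mean width. They also obtained lower bounds
on $V_m(K)$ for the other values of $m$, but these are sharp only for $m=1$ and $m=n-1$.
We know of no published proof of the conjectured bound for hyperplane projections
when $2\le m\le n-2$.

Our main result establishes the conjecture in all cases. For $L\subseteq[n]=\{1,\dots,n\}$ we
denote by $K_L$ the orthogonal projection of $K$ onto the subspace $\RR^L$ spanned by the vectors
$e_i$ with $i\in L$.

\begin{theorem}\label{thm:main}
	If $1\le m\le\ell<n$, then every convex body $K\subseteq\RR^n$ satisfies
	\begin{equation}\label{eq:main}
		\binom n\ell^{-1}\sum_{|L|=\ell}V_m(K_L)\le\frac{V_m(X_\ell)}{V_m(X_n)}\cdot V_m(K)\,.
	\end{equation}
	Equality holds if $K=z+\lambda X_n$ for some $z\in\RR^n$ and $\lambda>0$.
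	If $m\le n-2$ and $\dim K\ge m$, then there are no other cases of equality.
\end{theorem}

For instance, every convex body $K\subseteq \RR^4$ obeys the sharp estimate
$V_2(K)\ge\frac13\sum_{i}V_2(K|e_i^\perp)$. Taking $\ell=n-1$, and using the inequality between
the arithmetic and geometric means as well as $K\cap e_i^\perp\subseteq K|e_i^\perp$, we obtain
reverse and dual Loomis--Whitney inequalities of the kind studied in~\cite{CGG}. We put
$V_m(\varnothing)=0$.

\begin{corollary}\label{cor:LW}
	If $1\le m<n$, then every convex body $K\subseteq\RR^n$ satisfies
	\[
		\biggl(\frac{V_m(X_{n-1})}{V_m(X_n)}\cdot V_m(K)\biggr)^n
		\ge\prod_{i=1}^nV_m(K|e_i^\perp)\ge\prod_{i=1}^nV_m(K\cap e_i^\perp)\,,
	\]
	with equality throughout for $K=X_n$.
\end{corollary}

One ingredient comes from a non-convex relative of Theorem~\ref{thm:BM}. A \emph{weak antichain}
is a set in which no point is smaller than another one in every coordinate. Engel, Mitsis,
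Pelekis, and Reiher~\cite{EMPR} proved that the $(n-1)$-dimensional Hausdorff measure of a weak
antichain in $[0,1]^n$ is at most the sum of the measures of its $n$ projections; see~\cite{DM}
for recent developments. Their idea is to cut a finite weak antichain into classes by looking at
minimal coordinates, in such a way that each class can be measured by one projection without loss.

We borrow the use of injective projections, though we do not need their theorem itself. The pairs $(a,-x)$, where
$x$ is an outer normal of $K$ at $a$, form a weak antichain in $\RR^{2n}$. We cut one piece out of
this set for each $m$-dimensional face of a box, and we measure it by a coordinate projection that
is essentially injective on it. The outcome is a projection inequality for mixed volumes
(Proposition~\ref{prop:proj}). Averaging over all boxes yields the following formula, in which
$s\circ K=\{(s_1a_1,\dots,s_na_n)\colon a\in K\}$ and $V(\,\cdot\,)$ is the mixed volume.

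\begin{theorem}\label{thm:gauss}
	If $1\le m<n$ and $g$ is a standard Gaussian vector in $\RR^n$, then every convex body
	$K\subseteq\RR^n$ satisfies
	\[
		V_m(K)=\frac{(2\pi)^{m/2}\,n!}{2^n\,m!}\cdot\EE\,V\bigl(g\circ K[m],X_n[n-m]\bigr)\,.
	\]
\end{theorem}

For $m=1$ this is Sudakov's formula~\cite{Sudakov}. For $m=n-1$ it reflects the fact that the
Euclidean norm is an average of weighted maximum norms (see~\cite{Molchanov}). The usual
extension of Sudakov's formula, due to Tsirelson~\cite{Tsirelson}, involves a full Gaussian
$m\times n$ matrix. With a diagonal matrix, projecting $K$ along $e_i$ just replaces the
number~$g_i$ by zero. So we divide the vectors $g$ into $n$
classes according to their smallest coordinate, and on the $i$-th class we project along~$e_i$.
This costs nothing for the cross-polytope, and what remains is a correlation inequality.

\subsection*{Organisation}
Section~\ref{sec:proj} contains the projection inequality for mixed volumes.
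In Section~\ref{sec:gauss} we derive Theorem~\ref{thm:gauss} and compare the relevant Gaussian
averages. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}, most of which is
concerned with the cases of equality. Section~\ref{sec:conc} evaluates the constants and lists two
problems.

\section{The projection inequality}\label{sec:proj}

From now on we fix integers $1\le m<n$ and put $k=n-m$. The letter $J$ always denotes an
$m$-element subset of $[n]$, and $I$ denotes its complement. For $x\in\RR^n$ and
$L\subseteq[n]$ we write $x_L$ for the projection of $x$ onto $\RR^L$, and
$x^L=\prod_{i\in L}x_i$.

The mixed volumes of two convex bodies are defined by
\[
	\vol_n(\lambda K+Y)=\sum_{j=0}^n\binom nj\lambda^j\,V(K[j],Y[n-j])\qquad(\lambda\ge 0)\,.
\]
They are non-negative and continuous, and applying a linear map to both bodies multiplies them by
the modulus of its determinant. Moreover (see~\cite[Theorem~5.3.1]{Schneider}),
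\begin{equation}\label{eq:flat}
	\binom nm V(K[m],Y[k])=\vol_m(K_J)\vol_k(Y)\qquad\text{whenever }Y\subseteq\RR^I\,.
\end{equation}
The function that we need to understand is
\[
	f_K(s)=\frac{n!}{2^n}\,V(s\circ K[m],X_n[k])\qquad(s\in\RR^n)\,.
\]
It is continuous in $K$ and $s$, and positively homogeneous of degree $m$ in $s$. By the symmetry
of $X_n$ it depends only on $|s_1|,\dots,|s_n|$.

Let $h_K(x)=\max_{a\in K}\langle a,x\rangle$ be the support function of $K$, and let
$F(K,x)=\partial h_K(x)$ be the face where the maximum is attained. Given $J$ and $w\in\RR^I$, we
collect the faces whose normal has the form $(\xi,w)$ with $\xi\in\RR^J$ and project them
onto~$\RR^J$. That is, for Borel sets $A\subseteq\RR^J$ we put
\[
	\nu_{J,w}(A)=\vol_m\Bigl(\bigcup_{\xi\in A}F\bigl(K,(\xi,w)\bigr)_J\Bigr)\,.
\]
The projections belonging to different $\xi$ overlap only in a null set. To see this, consider the
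concave function
\[
	r_w(p)=\max\{\langle w,a_I\rangle\colon a\in K,\ a_J=p\}\qquad(p\in K_J)\,.
\]
A point $p$ lies in $F(K,(\xi,w))_J$ if and only if $-\xi$ is a supergradient of $r_w$ at $p$,
and $r_w$ is differentiable almost everywhere. This proves part~\ref{it:a} of the next statement.
Part~\ref{it:b} follows because $r_w$ is piecewise linear if $K$ is a polytope. Finally,
$\nu_{J,w}$ is the Monge--Amp\`ere measure of $h_K(\,\cdot\,,w)$, and part~\ref{it:c} is the weak
continuity of such measures under locally uniform convergence
(see~\cite[Proposition~2.6]{Figalli}).

\begin{fact}\label{fact:nu}
	\begin{enumerate}[label=\upshape(\alph*)]
		\item\label{it:a} The set function $\nu_{J,w}$ is the image of the Lebesgue measure on
			$K_J$ under the map $-\nabla r_w$.
		\item\label{it:b} If $K$ is a polytope, then $\nu_{J,w}$ consists of finitely many atoms,
			and the mass at $\xi$ is $\vol_m\bigl(F(K,(\xi,w))_J\bigr)$.
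		\item\label{it:c} If $\varphi$ is continuous and vanishes at infinity, then
			$\int\varphi\dd\nu_{J,w}$ is continuous in $(K,w)$. In particular, the measure of an
			open set is lower semicontinuous in $(K,w)$.
	\end{enumerate}
\end{fact}

For $b\in(0,\infty)^n$ let $Q_J(b)=\prod_{j\in J}(-b_j,b_j)$ and
\[
	\mu_J(b)=\frac{m!}{2^n}\sum_{\eps\in\{-1,1\}^I}\nu_{J,\,\eps\circ b_I}\bigl(Q_J(b)\bigr)\,.
\]
So $\mu_J(b)$ measures the projection of those parts of $K$ which have a normal on one of the open
faces of the box $\prod_i[-b_i,b_i]$ parallel to $\RR^J$.

\begin{prop}\label{prop:proj}
	For every convex body $K\subseteq\RR^n$ and all $b,s\in(0,\infty)^n$ we have
	\begin{equation}\label{eq:proj}
		\sum_J s^J\mu_J(b)\le f_K(s)\,.
	\end{equation}
	If $K$ is a polytope, then for almost every $s$ the choice $b=s$ gives equality.
\end{prop}

The proof uses a mixed subdivision, a standard device for computing mixed volumes
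(see e.g.~\cite{HS}).

\begin{proof}
	By Fact~\ref{fact:nu}\ref{it:c} and the continuity of $f_K$ we may assume that $K$ is a
	polytope. Put $Y=\conv\{\pm e_i/s_i\colon i\in[n]\}$ and
	\[
		u(x)=\max\Bigl\{0,\frac{|x_1|-b_1}{s_1},\dots,\frac{|x_n|-b_n}{s_n}\Bigr\}\,.
	\]
	For $\lambda>0$ the function $\lambda h_K+u$ is the maximum of finitely many affine functions
	whose gradients have the convex hull $\lambda K+Y$. Hence its subdifferentials
	$\lambda F(K,x)+\partial u(x)$ are the cells of a polyhedral subdivision of $\lambda K+Y$, and
	each $n$-dimensional cell belongs to a single point $x$. The dimension of the cell of $x$ does
	not depend on $\lambda$. We add up the volumes of the cells and compare the coefficients
	of~$\lambda^m$. As $s\circ Y=X_n$, this gives
	\begin{equation}\label{eq:cells}
		f_K(s)=\sum_{x\in\RR^n}\omega(x)\,,\quad\text{where}\quad
		\omega(x)=\frac{n!}{2^n}\,s^{[n]}\,V\bigl(F(K,x)[m],\partial u(x)[k]\bigr)\ge 0\,.
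	\end{equation}
	Only finitely many terms are non-zero. In fact, $\omega(x)>0$ requires the cell of $x$ to be
	$n$-dimensional, as well as $\dim F(K,x)\ge m$ and $\dim\partial u(x)\ge k$.

	Suppose that $x$ lies in an open $m$-dimensional face of the box, say $|x_i|=b_i$ for
	$i\in I$ and $x_J\in Q_J(b)$. Then $\partial u(x)$ is the simplex in $\RR^I$ with the vertices
	$0$ and $\sgn(x_i)e_i/s_i$ for $i\in I$. Its volume is $1/(k!\,s^I)$, so~\eqref{eq:flat} yields
	\[
		\omega(x)=\frac{m!}{2^n}\,s^J\vol_m\bigl(F(K,x)_J\bigr)\,.
	\]
	By Fact~\ref{fact:nu}\ref{it:b} these points contribute exactly the left side
	of~\eqref{eq:proj} to the sum~\eqref{eq:cells}. This proves the inequality.

	Now let $b=s$, so that $u=\max\{0,h_Y-1\}$. We show that for almost every $s$ no other point
	contributes. If $x$ is outside the box, then $F(K,x)$ and $\partial u(x)=F(Y,x)$ both lie in
	hyperplanes orthogonal to $x$, and the cell of $x$ is not $n$-dimensional. If $x$ belongs to
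	the box and fewer than $k$ indices satisfy $|x_i|=s_i$, then $\dim\partial u(x)<k$.
	Finally, suppose that $\dim F(K,x)\ge m$ and that $|x_i|=s_i$ for all $i$ in a set $L$ of size
	$k+1$. Then $x$ lies in one of finitely many linear subspaces of dimension at most $k$, namely
	the orthogonal complements of the faces of dimension at least $m$. Their projections onto
	$\RR^L$ are proper subspaces. So this case occurs only if $s$ lies in a certain finite union
	of hyperplanes.
\end{proof}

For $s\in[0,\infty)^n$ let
\[
	P(s)=\max_J s^J
\]
be the product of the $m$ largest coordinates of $s$.

\begin{corollary}\label{cor:mono}
	On $[0,\infty)^n$ we have $f_{X_n}=P$. Moreover, for every convex body $K$ the function
	$f=f_K$ satisfies
	\begin{equation}\label{eq:mono}
		f(s_1,\dots,cs_i,\dots,s_n)\ge\min\{1,c\}\cdot f(s)
		\qquad\text{for all } s\in[0,\infty)^n,\ i\in[n],\ c>0\,.
	\end{equation}
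\end{corollary}

In other words, $f(s)$ is non-decreasing in $s_i$, whereas $f(s)/s_i$ is non-increasing in $s_i$.

\begin{proof}
	By continuity it suffices to treat polytopes and almost every $s\in(0,\infty)^n$.
	For $K=X_n$ we have $r_w(p)=\|w\|_\infty(1-\|p\|_1)$. So $\nu_{J,w}$ has total mass $2^m/m!$
	and is concentrated on $\{\pm\|w\|_\infty\}^J$. Thus $\mu_J(s)$ equals $1$ if
	$\min_{j\in J}s_j>\max_{i\in I}s_i$, and it equals $0$ otherwise. Now
	Proposition~\ref{prop:proj} gives $f_{X_n}(s)=P(s)$.

	Next, let $t$ arise from $s$ by multiplying one coordinate by $c$. Then
	\[
		f_K(t)\ge\sum_Jt^J\mu_J(s)\ge\min\{1,c\}\sum_Js^J\mu_J(s)=\min\{1,c\}\cdot f_K(s)\,.
		\qedhere
	\]
\end{proof}

\section{Gaussian averages}\label{sec:gauss}

\subsection{Overview}

Let $g$ be a standard Gaussian vector in $\RR^n$, and put
\[
	\gamma=(|g_1|,\dots,|g_n|)\,,\qquad\gamma'=(|g_1|,\dots,|g_{n-1}|,0)\,,\qquad
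	c_m=\frac{(2\pi)^{m/2}}{m!}\,.
\]
In this notation Theorem~\ref{thm:gauss} states that
\begin{equation}\label{eq:gauss}
	V_m(K)=c_m\,\EE f_K(\gamma)\,.
\end{equation}
Besides this formula, the present section provides the following comparison.

\begin{prop}\label{prop:comp}
	Let $f\colon[0,\infty)^n\longrightarrow[0,\infty)$ be continuous, invariant under permutations
	of the coordinates, and homogeneous of degree $m$. If $f$ satisfies~\eqref{eq:mono}, then
	\[
		\frac{\EE f(\gamma)}{\EE P(\gamma)}\ge\frac{\EE f(\gamma')}{\EE P(\gamma')}\,.
	\]
	Equality holds only if $f$ is a multiple of $P$.
\end{prop}

Each of the two results rests on a lemma. The first one says that the projected pieces from
Section~\ref{sec:proj} add up to the intrinsic volume when the box is chosen at random.

\begin{lemma}\label{lem:sum}
	Every convex body $K\subseteq\RR^n$ satisfies
	$V_m(K)=c_m\,\EE\sum_J\gamma^J\mu_J(\gamma)$.
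\end{lemma}

The second one says that, in an ordered sample with log-concave weights, raising the lowest point
pushes all points closer together.

\begin{lemma}\label{lem:gaps}
	Let $p_1,\dots,p_N\colon\RR\longrightarrow(0,\infty)$ be integrable and log-concave, and
	suppose that $e^{cy}p_j(y)\to0$ as $y\to\infty$ for all $c\in\RR$ and $j\in[N]$.
	Let $(Y_1,\dots,Y_N)$ have a density proportional to $\prod_jp_j(y_j)$ on the set
	$\{y_1>\dots>y_N\}$. If $\Psi\colon[0,\infty)^{N-1}\longrightarrow\RR$ is bounded, continuous,
	and non-increasing in each variable, then
	\[
		\beta(t)=\EE\bigl[\Psi(Y_1-Y_2,\dots,Y_{N-1}-Y_N)\,\big|\,Y_N=t\bigr]
	\]
	is non-decreasing in $t$ and tends to $\Psi(0)$ as $t\to\infty$.
\end{lemma}

We first explain how the lemmas are used. They are proved in Subsections~\ref{subsec:sum}
and~\ref{subsec:gaps}.

\begin{proof}[Proof of Theorem~\ref{thm:gauss} assuming Lemma~\ref{lem:sum}]
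	For polytopes,~\eqref{eq:gauss} follows from Lemma~\ref{lem:sum} and the equality statement in
	Proposition~\ref{prop:proj}. For $K$ in a fixed ball we have $f_K(s)\le C\|s\|^m$ with a uniform
	constant $C$. So the general case follows by approximation and dominated convergence.
\end{proof}

The plan of the next proof, which is to discard a coordinate and then apply Chebyshev's integral
inequality, is close to the treatment of the mean width in~\cite{CGG}.

\begin{proof}[Proof of Proposition~\ref{prop:comp} assuming Lemma~\ref{lem:gaps}]
	Put $N=n-1$ and note that $N\ge m$. Let $\phi$ be the density of $|g_1|$ and let $G$ be its
	distribution function. On the set $D=\{s\in\RR^N\colon s_1>\dots>s_N>0\}$ we consider the
	function
	\[
		\psi(s)=\frac{f(s,0)}{s_1\cdots s_m}
	\]
	and the probability measure $\rho$ whose density is proportional to
	$s_1\cdots s_m\prod_{j=1}^N\phi(s_j)$. By symmetry,
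	\begin{equation}\label{eq:small}
		\frac{\EE f(\gamma')}{\EE P(\gamma')}=\int_D\psi\dd\rho\,.
	\end{equation}
	On the other hand, replacing the smallest coordinate of $\gamma$ by zero gives
	\begin{equation}\label{eq:drop}
		\EE f(\gamma)=n!\int_D\int_0^{s_N}f(s,t)\phi(t)\dd t\,\prod_{j=1}^N\phi(s_j)\dd s
		\ge n!\int_Df(s,0)\,G(s_N)\prod_{j=1}^N\phi(s_j)\dd s\,.
	\end{equation}
	For $f=P$ this is an equality, because $n>m$. Therefore
	\begin{equation}\label{eq:big}
		\frac{\EE f(\gamma)}{\EE P(\gamma)}\ge
		\frac{\int_D\psi(s)G(s_N)\dd\rho(s)}{\int_DG(s_N)\dd\rho(s)}\,.
	\end{equation}
	In view of~\eqref{eq:small} and~\eqref{eq:big}, it remains to show that the covariance of
	$\psi(s)$ and $G(s_N)$ under $\rho$ is non-negative.

	The function $\psi$ is homogeneous of degree $0$. So it can be written as
	$\psi(s)=\Psi(\delta_1,\dots,\delta_{N-1})$, where $\delta_j=\log(s_j/s_{j+1})$ and
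	$\Psi$ is continuous on $[0,\infty)^{N-1}$. We claim that $\Psi$ is non-increasing in
	each~$\delta_j$. If $j\le m$, we can increase $\delta_j$ by multiplying $s_1,\dots,s_j$ by a
	common factor greater than $1$. This does not increase $\psi$, since $f/s_i$ is non-increasing
	in~$s_i$. If $j>m$, we instead divide $s_{j+1},\dots,s_N$ by such a factor. This leaves
	$s_1\cdots s_m$ unchanged and does not increase $f$. The claim follows, and in particular
	$0\le\Psi\le\Psi(0)$.

	Under $\rho$, the variables $Y_j=\log s_j$ are distributed as in Lemma~\ref{lem:gaps} with
	\[
		p_j(y)=\begin{cases}
			\exp(2y-e^{2y}/2)&\text{if } j\le m,\\
			\exp(y-e^{2y}/2)&\text{if } j>m.
		\end{cases}
	\]
	Hence $\beta(t)=\EE[\psi\,|\,Y_N=t]$ is non-decreasing. If $Z$ and $Z'$ are independent copies
	of~$Y_N$, then our covariance equals
	\begin{equation}\label{eq:cheb}
		\tfrac12\,\EE\Bigl[\bigl(\beta(Z)-\beta(Z')\bigr)\bigl(G(e^Z)-G(e^{Z'})\bigr)\Bigr]\ge 0\,.
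	\end{equation}
	This proves the inequality.

	Now suppose that equality holds. Since $G$ is strictly increasing and $Y_N$ has a positive
	density on $\RR$, equality in~\eqref{eq:cheb} forces $\beta$ to be constant. By
	Lemma~\ref{lem:gaps} this constant is $\Psi(0)$. As $\psi\le\Psi(0)$ and $\psi$ is continuous,
	we conclude that $\psi=\Psi(0)$ on $D$. Equality in~\eqref{eq:drop} now gives
	$f(s,t)=f(s,0)=\Psi(0)\,s_1\cdots s_m$ whenever $s\in D$ and $0<t<s_N$. By symmetry and
	continuity, $f=\Psi(0)P$.
\end{proof}

\subsection{Adding up the projections}\label{subsec:sum}

\begin{proof}[Proof of Lemma~\ref{lem:sum}]
	We first establish the identity
	\begin{equation}\label{eq:sum}
		(2\pi)^{k/2}\,V_m(K)=
		\sum_J\int_{\RR^I}\int_{\RR^J}e^{-(\|\xi\|^2+\|w\|^2)/2}\dd\nu_{J,w}(\xi)\dd w\,.
	\end{equation}
	By Fact~\ref{fact:nu}\ref{it:a},\ref{it:c} and dominated convergence both sides are continuous
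	in $K$, so we may assume that $K$ is a polytope. Then the expression of $V_m$ through
	external angles (see~\cite[Section~4.2]{Schneider}) reads
	\begin{equation}\label{eq:angles}
		(2\pi)^{k/2}\,V_m(K)=\sum_F\vol_m(F)\int_{N(F)}e^{-\|x\|^2/2}\dd x\,.
	\end{equation}
	Here $F$ runs over the $m$-dimensional faces of $K$, and the integral is taken with respect to
	the $k$-dimensional Lebesgue measure on the normal cone $N(F)$.

	Let $\theta_{F,J}\ge 0$ be the Jacobian of the projection of $F$ onto $\RR^J$. Complementary
	minors of an orthogonal matrix have the same modulus, so $\theta_{F,J}$ is also the Jacobian of
	the projection of $N(F)$ onto $\RR^I$. Moreover, $\sum_J\theta_{F,J}^2=1$ by the Cauchy--Binet
	formula. If $\theta_{F,J}>0$, then each $w\in N(F)_I$ has a unique preimage
	$(\xi_F(w),w)$ in $N(F)$. Consequently, the term of $F$ in~\eqref{eq:angles} equals
	\[
		\sum_{J\colon\theta_{F,J}>0}\vol_m(F_J)\int_{N(F)_I}e^{-(\|\xi_F(w)\|^2+\|w\|^2)/2}\dd w\,.
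	\]
	The normal cones of the faces of dimension greater than $m$, as well as the relative boundaries
	of the cones $N(F)$, project onto null sets in $\RR^I$. So Fact~\ref{fact:nu}\ref{it:b} shows
	that, for almost every $w$, the measure $\nu_{J,w}$ consists precisely of the masses
	$\vol_m(F_J)$ at the points $\xi_F(w)$, where $\theta_{F,J}>0$ and $w\in N(F)_I$.
	Summing over $F$ we obtain~\eqref{eq:sum}.

	Now let $K$ be arbitrary again. Since $e^{-t^2/2}=\int_{|t|}^\infty be^{-b^2/2}\dd b$, we have
	\[
		\int_{\RR^J}e^{-\|\xi\|^2/2}\dd\nu_{J,w}(\xi)
		=\int_{(0,\infty)^J}b^Je^{-\|b_J\|^2/2}\,\nu_{J,w}\bigl(Q_J(b)\bigr)\dd b_J\,.
	\]
	We insert this into~\eqref{eq:sum} and substitute $w=\eps\circ b_I$ on each orthant of $\RR^I$.
	The result is
	\[
		(2\pi)^{k/2}\,V_m(K)=\frac{2^n}{m!}\int_{(0,\infty)^n}\sum_Jb^J\mu_J(b)\,e^{-\|b\|^2/2}\dd b
		=\frac{(2\pi)^{n/2}}{m!}\,\EE\sum_J\gamma^J\mu_J(\gamma)\,.\qedhere
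	\]
\end{proof}

\subsection{Spacings}\label{subsec:gaps}

The argument below is of a kind familiar from the theory of distributions with increasing failure
rate (see~\cite{BP}).

\begin{proof}[Proof of Lemma~\ref{lem:gaps}]
	Starting with $T_0=1$, we define recursively
	\[
		q_j=p_jT_{j-1}\quad\text{ and }\quad T_j(y)=\int_y^\infty q_j(z)\dd z\,.
	\]
	If $T_{j-1}$ is bounded and log-concave, then $q_j$ is integrable and log-concave. Hence
	\[
		-\frac{T_j'(y)}{T_j(y)}=\Bigl(\int_0^\infty\frac{q_j(y+r)}{q_j(y)}\dd r\Bigr)^{-1}
	\]
	is non-decreasing in $y$, and $T_j$ is bounded and log-concave as well. So all the functions
	$H_j=-\log T_j$ with $j\ge 1$ are convex and strictly increasing. Since $T_j$ decays faster
	than every exponential function, we also have $H_j'(y)\to\infty$ as $y\to\infty$.

	The density of $(Y_j,\dots,Y_N)$ is proportional to $q_j(y_j)\prod_{l>j}p_l(y_l)$ on the set
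	$\{y_j>\dots>y_N\}$. Therefore
	\[
		\PP\big(Y_j>y\,\big|\,Y_{j+1},\dots,Y_N\big)=\frac{T_j(y)}{T_j(Y_{j+1})}
		\qquad\text{for } y\ge Y_{j+1}\,.
	\]
	This allows us to realise all the conditional laws given $Y_N=t$ on one probability space. We
	take independent standard exponential variables $E_1,\dots,E_{N-1}$, put $Y_N(t)=t$, and
	define $Y_j(t)$ for $j=N-1,\dots,1$ by
	\[
		H_j\bigl(Y_j(t)\bigr)=H_j\bigl(Y_{j+1}(t)\bigr)+E_j\,.
	\]
	Each $Y_j(t)$ is increasing in $t$ and at least $t$. By the convexity of $H_j$, the solution
	$\delta$ of $H_j(y+\delta)-H_j(y)=E_j$ is non-increasing in $y$ and at most $E_j/H_j'(y)$.
	So every gap $Y_j(t)-Y_{j+1}(t)$ is non-increasing in $t$ and tends to $0$ as $t\to\infty$.
	Both assertions follow.
\end{proof}

\section{Proof of the main Theorem}\label{sec:main}

For the cases of equality we need to recognise a cross-polytope from its measures $\nu_{J,w}$.
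This is the only place where the assumption $m\le n-2$ enters.

\begin{lemma}\label{lem:rigid}
	Let $m\le n-2$ and let $K\subseteq\RR^n$ be a convex body. Suppose that for every $J$ we have
	$\vol_m(K_J)>0$, and that for every $J$ and $w\in\RR^I$ the measure $\nu_{J,w}$ is concentrated
	on $\{\pm\|w\|_\infty\}^J$. Then $K=z+\lambda X_n$ for some $z\in\RR^n$ and $\lambda>0$.
\end{lemma}

\begin{proof}
	Fix a set $M\subseteq[n]$ of size $m-1$. Its complement $T$ has at least three elements.
	Let $p$ be an interior point of $K_M$ in $\RR^M$. We first show that the fibre
	\[
		K'=\{a_T\colon a\in K,\ a_M=p\}
	\]
	is a translate of a positive multiple of $(X_n)_T$.

	Take $j\in T$, put $J=M\cup\{j\}$, and let $w\in\RR^I$. By Fact~\ref{fact:nu}\ref{it:a}, the
	gradient of $r_w$ belongs to $\{\pm\|w\|_\infty\}^J$ almost everywhere. So on the interior of
	$K_J$ the concave function $r_w$ is the minimum of finitely many affine functions with such
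	gradients. The line $\{(p,t)\colon t\in\RR\}$ meets the interior of $K_J$. On the resulting
	chord, the function $t\mapsto r_w(p,t)$ is concave and upper semicontinuous, hence continuous,
	and it is piecewise linear with slopes $\pm\|w\|_\infty$. It follows that
	\[
		h_{K'}(x_j,w)=\max_t\bigl(x_jt+r_w(p,t)\bigr)
	\]
	is an affine function of $x_j$ in the range $|x_j|\le\|w\|_\infty$.

	Thus on every facet of the cube $[-1,1]^T$ the function $h_{K'}$ is affine in each free
	variable separately. Its Hessian there is positive semidefinite with zero diagonal, so it
	vanishes. Therefore, for each $v\in\{\pm e_i\colon i\in T\}$ there is a vector $z_v$ such that
	$h_{K'}(x)=\langle z_v,x\rangle$ on the cone over the facet with outer normal $v$. If $v$ and
	$v'$ are orthogonal, then the intersection of their cones spans $(v-v')^\perp$, whence
	$z_v-z_{v'}=\lambda_{vv'}(v-v')$ for some $\lambda_{vv'}\in\RR$. For three mutually orthogonal
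	vectors $v,v',v''$, adding up these equations gives
	$\lambda_{vv'}=\lambda_{v'v''}=\lambda_{v''v}$. As $|T|\ge 3$, any two orthogonal pairs are
	linked by a chain of such triples. So all the $\lambda_{vv'}$ have a common value $\lambda'$,
	and $z'=z_v-\lambda'v$ is independent of $v$. This means that
	$h_{K'}(x)=\langle z',x\rangle+\lambda'\|x\|_\infty$. Since $K'$ is not a single point, we have
	$\lambda'>0$ and $K'=z'+\lambda'(X_n)_T$.

	In particular, $K$ has interior points. Let $a\in\inte K$ and $i\ne j$. Choosing $M$ disjoint
	from $\{i,j\}$, we see that the section of $K$ by the plane through $a$ parallel to $e_i$ and
	$e_j$ is a square of the form
	\begin{equation}\label{eq:square}
		\{y\colon|y_i-z_i|+|y_j-z_j|\le\sigma\}\,.
	\end{equation}
	Here $z_i$ is the $i$-th coordinate of the midpoint of the chord of $K$ through $a$ in the
	direction~$e_i$. This number does not change when $a$ moves within $\inte K$ parallel to a
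	coordinate axis. Any two points of an open convex set can be joined by such moves, so $z_i$ is
	independent of $a$. After a translation we may assume that $z_1=\dots=z_n=0$.

	By~\eqref{eq:square}, the distance from $a$ to the nearer end of its chord is
	$\sigma-|a_i|-|a_j|$, both in the direction $e_i$ and in the direction $e_j$. So this distance
	$d(a)>0$ is the same in all $n$ directions, and $d(a)+\|a\|_1$ is constant on the interior of
	each square~\eqref{eq:square}. Hence $d(a)+\|a\|_1$ has a constant value $\lambda>0$ on
	$\inte K$. It follows that $\inte K\subseteq\inte(\lambda X_n)$, and that $K$ and $\lambda X_n$
	have the same axis-parallel chords through every point of $\inte K$. Joining points of
	$\inte(\lambda X_n)$ by axis-parallel moves once more, we conclude that $K=\lambda X_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
	For $m\le\ell\le n$ we put
	\[
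		A_\ell=\binom n\ell^{-1}\sum_{|L|=\ell}\frac{V_m(K_L)}{V_m(X_\ell)}\,.
	\]
	In this notation~\eqref{eq:main} reads $A_\ell\le A_n$.

	\smallskip
	{\bf Part I.} We begin with $\ell=n-1$. Let $f$ be the average of $f_K$ over all permutations
	of the coordinates. By Corollary~\ref{cor:mono}, this function satisfies the assumptions of
	Proposition~\ref{prop:comp}. If $t$ arises from $s$ by replacing $s_i$ by zero, then
	$t\circ K=s\circ(K|e_i^\perp)$. So applying~\eqref{eq:gauss} in $\RR^n$ to $K$ and to each body
	$K|e_i^\perp$ gives
	\[
		c_m\,\EE f(\gamma)=V_m(K)\quad\text{ and }\quad
		c_m\,\EE f(\gamma')=\frac1n\sum_{i=1}^nV_m(K|e_i^\perp)\,.
	\]
	For the cross-polytope these equations become $c_m\,\EE P(\gamma)=V_m(X_n)$ and
	$c_m\,\EE P(\gamma')=V_m(X_{n-1})$. Now Proposition~\ref{prop:comp} states exactly that
	$A_{n-1}\le A_n$.

	\smallskip
	{\bf Part II.} Let $m\le\ell<n$. We apply Part~I to the body $K_L$ in the space $\RR^L$ and
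	average over all sets $L$ of size $\ell+1$. This gives $A_\ell\le A_{\ell+1}$. Hence
	\begin{equation}\label{eq:chain}
		A_m\le A_{m+1}\le\dots\le A_n\,,
	\end{equation}
	which proves~\eqref{eq:main}. If $K=z+\lambda X_n$, then all these numbers equal $\lambda^m$.

	\smallskip
	{\bf Part III.} Suppose that $m\le n-2$ and $\dim K\ge m$, and that $A_\ell=A_n$ for some
	$\ell<n$. Then $A_{n-1}=A_n$ by~\eqref{eq:chain}, and Proposition~\ref{prop:comp} shows that
	$f=cP$. Here $c=f(\one)=f_K(\one)$, where $\one=(1,\dots,1)$, and $c>0$ because $V_m(K)>0$.
	The projection inequality~\eqref{eq:proj} with $s=\one$ yields $\sum_J\mu_J(b)\le c$, and thus
	\begin{equation}\label{eq:tight}
		\sum_Jb^J\mu_J(b)\le P(b)\sum_J\mu_J(b)\le cP(b)\qquad\text{for all } b\in(0,\infty)^n\,.
	\end{equation}
	By Lemma~\ref{lem:sum} we have
	\[
		\EE\sum_J\gamma^J\mu_J(\gamma)=V_m(K)/c_m=\EE f(\gamma)=c\,\EE P(\gamma)\,.
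	\]
	So equality holds throughout~\eqref{eq:tight} for almost every $b$. If the coordinates of $b$
	are distinct, then only one set $J$ satisfies $b^J=P(b)$. Consequently, for every $J$ and
	almost every~$b$,
	\begin{equation}\label{eq:mu}
		\mu_J(b)=\begin{cases}
			c&\text{if }\min_{j\in J}b_j>\|b_I\|_\infty,\\
			0&\text{otherwise.}
		\end{cases}
	\end{equation}

	Fix $J$, and fix $b_I$ such that~\eqref{eq:mu} holds for almost every $b_J$. Put
	$t=\|b_I\|_\infty$ and $\nu=\sum_\eps\nu_{J,\,\eps\circ b_I}$. The first case
	of~\eqref{eq:mu} shows that $\nu$ is non-zero and that all of its mass lies in $[-t,t]^J$.
	The second case shows that $\nu$ vanishes on each of the slabs $\{\xi\colon|\xi_j|<t\}$.
	Therefore $\vol_m(K_J)>0$, and $\nu_{J,w}$ is concentrated on $\{\pm\|w\|_\infty\}^J$ for almost
	every $w$. By Fact~\ref{fact:nu}\ref{it:c} the latter statement extends to every $w$. Now
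	Lemma~\ref{lem:rigid} completes the proof.
\end{proof}

\section{Concluding remarks}\label{sec:conc}

\subsection{The constants}
Conditioning on the $m$-th largest coordinate of $\gamma$ in the formula
$V_m(X_n)=c_m\,\EE P(\gamma)$, one finds
\[
	V_m(X_n)=\frac{2^m}{(m-1)!}\binom nm\int_0^\infty te^{-mt^2/2}\,
	\erf\bigl(t/\sqrt2\bigr)^{n-m}\dd t\,.
\]
The intrinsic volumes of the cross-polytope were computed earlier by Betke and Henk~\cite{BH}.
The values $V_2(X_3)=2\sqrt3$ and $V_2(X_4)=8/\sqrt3$ give the factor $\frac13$ mentioned in the
introduction.

\subsection{Equality for the surface area}
The restriction $m\le n-2$ in the last part of Theorem~\ref{thm:main} is necessary. By Cauchy's
formula, for $m=n-1$ equality holds for every polytope whose facet normals are all of the form
$(\pm1,\dots,\pm1)$. An example is the regular tetrahedron spanned by four vertices of $[-1,1]^3$.

\subsection{Non-symmetric versions}
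Our proof averages over the permutations of the coordinates, so it treats all $n$ projections
alike. We do not know what happens when they carry different weights.

\begin{problem}
	Given $\alpha_1,\dots,\alpha_n\ge 0$, is the supremum of
	$\sum_i\alpha_iV_m(K|e_i^\perp)/V_m(K)$ over all convex bodies of dimension at least $m$ always
	attained by a body of the form $s\circ X_n$?
\end{problem}

The proof of Part~III does not provide any quantitative information, and this suggests a second
question.

\begin{problem}
	Let $m\le n-2$. If $V_m(K)=V_m(X_n)$ and~\eqref{eq:main} holds with equality up to an error
	$\eps$, how close must $K$ be to a translate of $X_n$ in the Hausdorff metric?
\end{problem}

\end{document}
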